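\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newcommand{\head}[1]{\par\vspace{12pt}\noindent{\bf #1}.\ }
\newcommand{\gap}{\par\vspace{12pt}}

\title{A Short Proof of the Main Theorems of\\ Non-Smooth Integrability Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosoya (2024) proved that a utility function can be calculated from any locally Lipschitz candidate of demand that satisfies Walras' law and has a symmetric and negative semi-definite Slutsky matrix almost everywhere. He also proved that locally Lipschitz limits of such demand functions are demand functions, and that the calculated utility function depends continuously on demand. We give a short and self-contained proof of these results. The budget inequality alone makes the relevant differential equation globally solvable. One smoothing removes the exceptional null set. A dual formula for the utility function reduces strict revealed preference to a first-order condition, and reduces continuity to a comparison of monotone functions. The proof also shows that the two limit theorems need the Lipschitz condition only in income, and that the continuity theorem needs the C axiom only for the limit.
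\end{abstract}

\section{Introduction}
Integrability theory asks when purchase behavior comes from utility maximization, and how the utility function can be recovered. In applications the demand function is estimated, so one also wants a small error in demand to cause only a small error in utility. Uniform limits of differentiable functions need not be differentiable, and this second question therefore leads outside the classical setting of Hurwicz and Uzawa (1971).

Hosoya (2024) answered both questions for locally Lipschitz demand. He first constructed a utility function from the Slutsky conditions, assumed only almost everywhere (Proposition 1 and Corollary 1). He then showed that being a demand function is preserved under limits (Theorem 1), that the utility functions converge (Theorem 2), and that pointwise convergence suffices in suitable spaces (Theorem 3). The main continuity theorem rests on Proposition 1, where most of the difficulty lies. We therefore prove all five statements, under the same numbers and at no less than their original strength.

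The original proof meets four obstacles. First, the solution of the equation for compensated income might reach zero or infinity. We observe that this is impossible because budget shares are bounded. Second, the Slutsky matrix might be undefined along the whole of a trajectory. We smooth the demand function once, and do the classical calculation with an error term. Third, the weak axiom of revealed preference contains a strict inequality, which approximation destroys. We pass only weak inequalities to the limit, and recover strictness from the fact that a differentiable function has only one tangent plane at each point. Fourth, the prices that support a given bundle must be controlled along a sequence of demand functions. We avoid these prices by enclosing the bundle between two budgets that do not depend on the index of the sequence.

Section 2 fixes the terminology. Section 3 states the construction of the utility function, and Section 4 states the limit theorems. Section 5 compares the argument with earlier work and credits its ingredients. Section 6 concludes. The proofs are in Section 7, and use only textbook facts from analysis.

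\section{Notation and Definitions}
Let $n\ge 2$, $\Omega=\mathbb{R}^n_+$, $P=\mathbb{R}^n_{++}$, and $U=P\times\mathbb{R}_{++}$. The notation $x\ge y$ means $x-y\in\Omega$, and $x\gg y$ means $x-y\in P$. Vectors are columns, and $T$ as a superscript denotes transposition.

A {\bf candidate of demand} (CoD) is a function $f:U\to\Omega$ with $p\cdot f(p,m)\le m$ for all $(p,m)\in U$. It satisfies {\bf Walras' law} if equality always holds. Its range is denoted by $R(f)$. A CoD is {\bf locally Lipschitz} if it is Lipschitz on each compact subset of $U$. It is {\bf income-Lipschitzian} if each compact $C\subset U$ has a constant $L$ such that $\|f(p,m)-f(p,w)\|\le L|m-w|$ for $(p,m),(p,w)\in C$. We call a CoD {\bf admissible} if it is continuous and income-Lipschitzian. Locally Lipschitz CoDs are admissible. For CoDs, $f^k\to f$ means uniform convergence on each compact subset of $U$. This is convergence in the metric $\rho$ of Hosoya (2024).

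A {\bf weak order} $\succsim$ is a complete and transitive relation on $\Omega$. It is {\bf upper semi-continuous on $B$} if $\{y\in B\mid y\succsim x\}$ is relatively closed in $B$ for each $x\in B$. We write $f=f^{\succsim}$ if, for each $(p,m)\in U$, $f(p,m)$ is the only $\succsim$-greatest element of $\{y\in\Omega\mid p\cdot y\le m\}$. In this case $f$ is a {\bf demand function}. We write $f=f^u$ if the order is represented by $u:\Omega\to\mathbb{R}$.

At a point where $f$ is differentiable, the {\bf Slutsky matrix} is
\[S_f=D_pf+D_mf\,f^T.\]
A locally Lipschitz CoD satisfies (S) if $S_f$ is symmetric almost everywhere, and (NSD) if $S_f$ is negative semi-definite almost everywhere.

When $R(f)\supset P$, the {\bf inverse demand correspondence} is
\[G^f(x)=\Big\{p\in P\ \Big|\ \sum_ip_i=1,\ f(p,p\cdot x)=x\Big\},\qquad x\in P.\]
The {\bf C axiom} requires $G^f$ to be upper hemi-continuous on $P$, with compact and convex values. For a demand function satisfying Walras' law, these values are nonempty, because scaling $(p,m)$ does not change the budget set.

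\section{Preliminary Result: Calculating the Utility Function}
Let $f$ be an admissible CoD, $(p,m)\in U$, and $q\in P$. Lemma 1 in Section 7 shows that
\begin{equation}\label{ode}
\dot c(t)=f(p+t(q-p),c(t))\cdot(q-p),\qquad c(0)=m,
\end{equation}
has exactly one solution on $[0,1]$. Put $\mu_f(q;p,m)=c(1)$. We fix $\bar p\in P$ for the rest of the paper, and set
\[V_f(p,m)=\mu_f(\bar p;p,m),\qquad
u_f(x)=\begin{cases}V_f(p,m)&\mbox{if }x=f(p,m),\\ 0&\mbox{if }x\notin R(f).\end{cases}\]
This is the function $u_{f,\bar p}$ of Hosoya (2024). It is well-defined if $V_f(p,m)$ depends only on $f(p,m)$.

\head{Proposition 1} Let $f$ be a locally Lipschitz CoD satisfying Walras' law, (S), and (NSD).
\begin{enumerate}[1.]
\item The function $u_f$ is well-defined, and $f=f^{u_f}$.
\item The restriction of $u_f$ to $R(f)$ is upper semi-continuous.
\item If a weak order $\succsim$ is upper semi-continuous on $R(f)$ and $f=f^{\succsim}$, then $y\succsim x\Leftrightarrow u_f(y)\ge u_f(x)$ for all $x,y\in R(f)$.
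\end{enumerate}

The link between the Slutsky matrix and utility is the equation
\begin{equation}\label{pde}
\nabla E(q)=f(q,E(q)),\qquad q\in P.
\end{equation}
A solution to (\ref{pde}) always means a differentiable function $E:P\to\mathbb{R}_{++}$.

\head{Corollary 1} For a locally Lipschitz CoD $f$ satisfying Walras' law, the following are equivalent.
\begin{enumerate}[(i)]
\item $f$ is a demand function.
\item $u_f$ is well-defined, and $f=f^{u_f}$.
\item $f$ satisfies (S) and (NSD).
\item For each $(p,m)\in U$, there is a unique concave solution to (\ref{pde}) with $E(p)=m$.
\end{enumerate}
If $f$ is assumed to be admissible instead of locally Lipschitz, then (i), (ii), and (iv) are still equivalent, and they imply statements 1--3 of Proposition 1.

\gap
The proofs work with the {\bf dual utility function}
\begin{equation}\label{dual}
\hat u_f(y)=\inf\{V_f(q,w)\mid (q,w)\in U,\ q\cdot y<w\},\qquad y\in\Omega.
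\end{equation}
Its definition does not involve a choice of supporting prices, and it is monotone and upper semi-continuous by its form. We will see that it agrees with $u_f$ on $R(f)$.

\head{Example 1} Let $e:P\to\mathbb{R}_{++}$ be concave, continuously differentiable, and homogeneous of degree one. Then $f(p,m)=m\nabla e(p)/e(p)$ is an admissible CoD satisfying Walras' law, and it is locally Lipschitz only if $\nabla e$ is. The solutions to (\ref{pde}) are the positive multiples of $e$. Hence (iv) holds, $V_f(p,m)=me(\bar p)/e(p)$, and $\hat u_f(y)=e(\bar p)\inf_{q\in P}q\cdot y/e(q)$.

\section{Main Result: Continuity of the Calculation}
In Hosoya (2024), the next two theorems assume that $f$ and all $f^k$ are locally Lipschitz, and Theorem 2 assumes the C axiom for every $f^k$ as well. Our proofs do not use these additional assumptions.

\head{Theorem 1} Let $f^k$ be admissible demand functions satisfying Walras' law, and let $f$ be an income-Lipschitzian CoD with $f^k\to f$. Then $f$ is a demand function.

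\head{Theorem 2} In the setting of Theorem 1, assume that $R(f)$ and all $R(f^k)$ include $P$, and that $f$ satisfies the C axiom. Then $u_{f^k}\to u_f$ uniformly on each compact subset of $P$.

\gap
For pointwise convergence, take sequences $L=(L_\nu)$ and $M=(M_\nu)$ of positive numbers. Let $\mathcal{F}_L$ consist of the demand functions that satisfy Walras' law and are $L_\nu$-Lipschitz on $[\nu^{-1},\nu]^{n+1}$ for each $\nu$. Let $\mathcal{F}_{L,M}$ consist of those $f\in\mathcal{F}_L$ for which $R(f)\supset P$, the C axiom holds, and $\min_ip_i\ge M_\nu$ whenever $x\in\,]\nu^{-1},\nu[^n$ and $p\in G^f(x)$.

\head{Theorem 3} Let $f^k\in\mathcal{F}_L$ converge pointwise to $f$. Then $f\in\mathcal{F}_L$. If all $f^k$ belong to $\mathcal{F}_{L,M}$, then so does $f$, and $u_{f^k}\to u_f$ uniformly on each compact subset of $P$.

\gap
Together with the Ascoli--Arzel\`a theorem, Theorem 3 also gives the compactness of $\mathcal{F}_L$ and $\mathcal{F}_{L,M}$.

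\section{Discussion}
\subsection{Comparison with Related Literature}
Recovering utility from (\ref{pde}) is the method of Hurwicz and Uzawa (1971). They assumed differentiability and a bound on income effects, and used the bound to solve (\ref{pde}) globally. Hosoya (2017, 2018) replaced this bound by an argument based on (NSD). Hosoya (2021) treated the non-differentiable case by perturbing the partial differential equation. Hosoya (2024), the work closest to ours, offered a proof through ordinary differential equations as a more accessible alternative. The present proof differs from it in four places.

First, global existence was obtained there from revealed preference inequalities along perturbed trajectories (Steps 1 and 2 of his proof). We use only $0\le f_i(p,m)\le m/p_i$, so that neither (S) nor (NSD) plays a role.

Second, the null set was handled there by proving that the solution function is locally Lipschitz, that a map built from it has a Lipschitz inverse, and that almost all perturbed trajectories are therefore usable (his Fact 4 and Lemma 2). The perturbation is then carried out three times. Our Lemma 2 replaces all of this, and we differentiate solutions with respect to parameters only for smooth equations.

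Third, strictness was obtained there from an integral estimate involving square roots of Slutsky matrices (his Step 4). Here it is the first-order condition for an interior minimum. The separate proofs of the weak axiom, of path independence, and of independence from supporting prices (his Steps 5--7) are then unnecessary.

Fourth, his Theorems 1 and 2 each have their own stability and continuation argument, and Theorem 2 also needs a uniform lower bound on $G^{f^k}$. We use one stability lemma throughout, and no such bound.

The individual tools are not new. The budget share form of (\ref{ode}) is familiar from index number theory; see Vartia (1983). Smoothing with a commutator estimate is the approach of Hartman (1970) to the Frobenius theorem for Lipschitz fields, as explained in Section 2 of Hill and Taylor (2007); see Rampazzo and Sussmann (2007) for another approach. That theorem would give local solutions to (\ref{pde}), but we do not invoke it. We choose the smoothing so that it preserves the budget inequality, and obtain global solutions and their concavity from one calculation. The auxiliary function $\varphi$ in our Step 1 comes from the classical proof of the Frobenius theorem, and also appears in Lemma 3 of Hosoya (2024). Formulas (\ref{dual}) and (\ref{contour}) are standard duality; see Diewert (1974) and Section 3.H of Mas-Colell et al.\ (1995). For earlier work on extending the Hurwicz--Uzawa utility function, see Jackson (1986). Step 3 is the usual proof of Shephard's lemma, which goes back to McKenzie (1957) and appears in this generality as Lemma 1 of Hosoya (2020). The comparison in Theorem 2 follows the idea of P\'olya's theorem on the convergence of monotone functions.

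Two parts keep Hosoya's plan. The use of condition (iv) as the property that survives limits is his, and the condition already appears in the working paper Hosoya (2016). The verification in Theorem 3 that the limit belongs to $\mathcal{F}_{L,M}$ follows the proof of his Corollary 5.

\subsection{Remarks on Open Problems}
The first problem in Section 5.2 of Hosoya (2024) asks whether (i) and (iv) are equivalent for continuous and income-Lipschitzian CoDs. Corollary 1 shows that they are.

The third problem concerns the function $v_f$ that equals $u_f$ on $P$, and equals $\limsup_{P\ni y\to x}u_f(y)$ at each $x\in\Omega\setminus P$. It asks whether $f=f^{v_f}$ holds for a demand function as in Proposition 1 when $R(f)$ includes $P$ but is not open. The answer is again affirmative. By Step 2 below, $u_f=\hat u_f$ on $P$ and $f=f^{\hat u_f}$. The upper limit is at most $\hat u_f(x)$ by upper semi-continuity, and at least $\hat u_f(x)$ by monotonicity. Hence $v_f=\hat u_f$.

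We do not address the remaining problems listed there, such as convergence of the utility functions on the boundary of $\Omega$. Nor do we revisit the further statements on $v_f$ in his Corollary 2, which none of the results above requires.

\section{Conclusion}
The Slutsky conditions are needed for one purpose, which is to produce concave solutions to (\ref{pde}), and a single smoothing suffices for that. Once these solutions exist, the construction of the utility function and its continuous dependence on demand follow from duality and Gronwall's inequality.

\section{Proofs}
\subsection{Background on Differential Equations}
Besides Rademacher's theorem, which says that a locally Lipschitz function is differentiable almost everywhere, we use four standard facts. For the first two, see Chapters II, III, and V of Hartman (1982). For the third, see (8.6.3) and (8.12.2) of Dieudonn\'e (1969).

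\head{Fact 1} Let $F:[0,1]\times\mathbb{R}_{++}\to\mathbb{R}$ be continuous, and Lipschitz in its second variable on compact sets. Then $\dot c=F(t,c)$, $c(0)=m>0$, has a unique nonextendable solution. If its values stay in a compact subset of $\mathbb{R}_{++}$, it is defined on $[0,1]$. If $F$ is smooth jointly in $(t,c)$ and a parameter, the solution is smooth jointly in $t$ and the parameter.

\head{Fact 2} (Gronwall's inequality.) If $\varphi$ is $C^1$ on $[0,1]$ and $\|\dot\varphi\|\le K\|\varphi\|+\delta$ with $K,\delta\ge0$, then $\|\varphi(1)\|\le(\|\varphi(0)\|+\delta)e^K$.

\head{Fact 3} If $C^1$ functions $E^k$ on $P$ converge to $E$, and $\nabla E^k$ converges locally uniformly to $g$, then $E$ is $C^1$ and $\nabla E=g$. If the gradient of a $C^1$ function is differentiable at a point, the Hessian matrix at that point is symmetric.

\head{Fact 4} Let $g^k$ and $g$ be real functions on an open subset of a Euclidean space. If $g^k(x^k)\to g(x)$ whenever $x^k\to x$ in this set, then $g$ is continuous and $g^k\to g$ uniformly on compact subsets.\footnote{Given $x$ and $\delta>0$, the hypothesis yields a neighborhood $N$ of $x$ on which $|g^k-g(x)|\le\delta$ for all large $k$. Hence $|g-g(x)|\le\delta$ on $N$, and $|g^k-g|\le2\delta$ on $N$ for these $k$. Finitely many such neighborhoods cover a compact set.}

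\head{Lemma 1} Let $f$ be an admissible CoD.
\begin{enumerate}[(a)]
\item Equation (\ref{ode}) has a unique solution on $[0,1]$, and
\[me^{-A}\le c(t)\le me^{A},\qquad\mbox{where }A=\sum_i\frac{|q_i-p_i|}{\min\{p_i,q_i\}}.\]
\item The function $\mu_f$ is continuous. If $f^k$ are admissible CoDs and $f^k\to f$, then $\mu_{f^k}\to\mu_f$ uniformly on compact subsets of $P\times U$.
\item A solution $E$ to (\ref{pde}) equals $\mu_f(\cdot;p,E(p))$ for every $p\in P$. Of two distinct solutions, one is strictly larger than the other everywhere.
\end{enumerate}

\head{Proof} (a) The budget inequality gives $0\le f_i(r,c)\le c/r_i$. Thus $|\dot c|\le Ac$ as long as the solution exists. This gives the bounds, and Fact 1 applies.

(b) Let $(q^k,p^k,m^k)\to(q,p,m)$ in $P\times U$. Write $\dot c^k=F^k(t,c^k)$ for equation (\ref{ode}) with data $(f^k,q^k,p^k,m^k)$, and $\dot c=F(t,c)$ for the limit data. By (a), all these solutions take values in one compact interval $J\subset\mathbb{R}_{++}$. On $[0,1]\times J$, $F$ is $K$-Lipschitz in its second variable for some $K$, and $\delta_k=\sup|F^k-F|\to0$. Hence $|\dot c^k-\dot c|\le K|c^k-c|+\delta_k$, and Fact 2 gives $c^k(1)\to c(1)$. Now apply Fact 4.

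(c) The function $t\mapsto E(p+t(q-p))$ solves (\ref{ode}) with $m=E(p)$, which proves the first claim. Consequently, distinct solutions never meet, and their difference has constant sign on the connected set $P$. $\blacksquare$

\gap
By (c), uniqueness in condition (iv) is automatic, and under (iv) every solution to (\ref{pde}) is concave.

\subsection{Proof of Proposition 1}
\head{Lemma 2} Let $f$ be a locally Lipschitz CoD satisfying (S) and (NSD). For $0<\varepsilon<1/2$, there are smooth CoDs $f^\varepsilon$ and symmetric negative semi-definite matrices $N^\varepsilon(p,m)$ such that, uniformly on each compact subset of $U$,
\[f^\varepsilon=f+O(\varepsilon),\qquad D_mf^\varepsilon=O(1),\qquad S_{f^\varepsilon}=N^\varepsilon+O(\varepsilon).\]

\head{Proof} Take a smooth probability density $\eta(a,b)$ on $\mathbb{R}^n\times\mathbb{R}$ with compact support in $]0,1[^{n+1}$, and write $d\eta=\eta(a,b)\,da\,db$. For $z=(p,m)$, put $z'=(p+\varepsilon a,(1-\varepsilon b)m)$, and define
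\[f^\varepsilon(z)=\int f(z')\,d\eta,\qquad N^\varepsilon(z)=\int S_f(z')\,d\eta.\]
For every fixed $z$, the map $(a,b)\mapsto z'$ is affine and invertible. Thus $S_f(z')$ exists and is symmetric and negative semi-definite for almost all $(a,b)$, and the average $N^\varepsilon(z)$ has the same two properties. Taking $z'$ as the variable of integration moves $z$ into the smooth kernel, so $f^\varepsilon$ is smooth. It is a CoD, because $p\cdot f(z')\le(p+\varepsilon a)\cdot f(z')\le m$.

If $z$ stays in a compact subset of $U$, so does $z'$. Hence $Df(z')$ is bounded and $f(z')=f(z)+O(\varepsilon)$, which gives the first estimate. By dominated convergence,
\[D_pf^\varepsilon(z)=\int D_pf(z')\,d\eta,\qquad D_mf^\varepsilon(z)=\int(1-\varepsilon b)D_mf(z')\,d\eta.\]
This gives the second estimate, and also
\[S_{f^\varepsilon}(z)-N^\varepsilon(z)=\int D_mf(z')\big[(1-\varepsilon b)f^\varepsilon(z)-f(z')\big]^T\,d\eta=O(\varepsilon).\ \blacksquare\]

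The proof of the proposition has three steps. In all of them, $f$ is an admissible CoD satisfying Walras' law.

\head{Step 1} If $f$ is locally Lipschitz and satisfies (S) and (NSD), then (iv) holds.

\head{Proof of Step 1} Fix $(p,m)\in U$. Let $g=f^\varepsilon$ be as in Lemma 2, and put $E^\varepsilon=\mu_g(\cdot;p,m)$ and $E=\mu_f(\cdot;p,m)$. Let $q=p+h$ range over a compact subset of $P$, and let $c(t,h)$ solve
\[\dot c=g(p+th,c)\cdot h,\qquad c(0,h)=m.\]
Below, $g$ and its derivatives are evaluated at $(p+th,c(t,h))$. By Lemma 1(a), these points lie in a compact subset of $U$ that is independent of $\varepsilon$, so the estimates of Lemma 2 hold there uniformly.

With $\gamma=\nabla_hc$, the chain rule gives
\[\frac{d}{dt}g=S_gh,\qquad \dot\gamma=g+t(D_pg)^Th+(h\cdot D_mg)\gamma.\]
Put $\varphi=\gamma-tg$, so that $\varphi(0)=0$. Since $S_g^Th=(D_pg)^Th+(h\cdot D_mg)g$, we obtain
\[\dot\varphi=(h\cdot D_mg)\varphi+t(S_g^T-S_g)h,\qquad \ddot c=h^TS_gh.\]
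By Lemma 2, $h\cdot D_mg=O(1)$, $S_g^T-S_g=O(\varepsilon)$, and $h^TS_gh\le O(\varepsilon)$. Fact 2 applied to $\varphi$, and Taylor's formula applied to $c$, now yield
\begin{align*}
\nabla E^\varepsilon(q)-f^\varepsilon(q,E^\varepsilon(q))&=\varphi(1)=O(\varepsilon),\\
E^\varepsilon(q)&\le m+f^\varepsilon(p,m)\cdot(q-p)+O(\varepsilon).
\end{align*}
As $\varepsilon\to0$, $E^\varepsilon\to E$ locally uniformly by Lemma 1(b). By Fact 3, $E$ solves (\ref{pde}). Moreover, $E(p)=m$, and $E$ lies below its tangent plane at $p$.

The point $(p,m)$ was arbitrary, and Lemma 1(c) gives $E=\mu_f(\cdot;r,E(r))$ for every $r\in P$. Hence $E$ lies below all of its tangent planes, and so it is concave. $\blacksquare$

\head{Step 2} Assume (iv). Then $\hat u_f$ is nondecreasing and upper semi-continuous on $\Omega$, $f=f^{\hat u_f}$, and
\begin{equation}\label{agree}
\hat u_f(f(p,m))=V_f(p,m)\qquad\mbox{for all }(p,m)\in U.
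\end{equation}
Consequently, statements 1 and 2 of Proposition 1 hold.

\head{Proof of Step 2} Increasing $y$ shrinks the set in (\ref{dual}), so $\hat u_f$ is nondecreasing. Each set $\{\hat u_f<\alpha\}$ is a union of relatively open sets $\{y\in\Omega\mid q\cdot y<w\}$, so $\hat u_f$ is upper semi-continuous.

Let $x=f(p,m)$, and let $E$ be the solution to (\ref{pde}) with $E(p)=m$. Then $E(\bar p)=V_f(p,m)$. Comparing $E$ with the solution through $(q,w)$, Lemma 1(c) gives
\begin{equation}\label{order}
V_f(q,w)\ge V_f(p,m)\ \Leftrightarrow\ w\ge E(q).
\end{equation}
Therefore, for every $y\in\Omega$,
\begin{equation}\label{contour}
\hat u_f(y)\ge V_f(p,m)\ \Leftrightarrow\ q\cdot y\ge E(q)\mbox{ for all }q\in P.
\end{equation}
Concavity and Walras' law give $E(q)\le m+x\cdot(q-p)=q\cdot x$, so $\hat u_f(x)\ge V_f(p,m)$. Conversely, $\hat u_f(x)\le V_f(p,w)$ for every $w>m$, and $V_f$ is continuous. This proves (\ref{agree}).

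Now suppose that $p\cdot y\le m$ and $\hat u_f(y)\ge\hat u_f(x)$. By (\ref{contour}), the function $q\mapsto q\cdot y-E(q)$ is nonnegative on $P$, while its value at $p$ is at most zero. Its gradient therefore vanishes at $p$, which means that
\[y=\nabla E(p)=f(p,m)=x.\]
Hence $f=f^{\hat u_f}$.

By (\ref{agree}), $u_f$ is well-defined and equals $\hat u_f$ on $R(f)$, so it is upper semi-continuous there. Outside $R(f)$ we have $u_f=0\le\hat u_f$. Replacing $\hat u_f$ by $u_f$ thus keeps the utility of each chosen bundle and raises that of no other bundle, so $f=f^{u_f}$. $\blacksquare$

\head{Step 3} If $f=f^{\succsim}$ for a weak order $\succsim$, then (iv) holds. If $\succsim$ is also upper semi-continuous on $R(f)$, then $u_f$ represents it on $R(f)$.

\head{Proof of Step 3} Let $x=f(p,m)$ and $E(q)=\inf\{q\cdot y\mid y\succsim x\}$. This function is finite and concave on $P$, and hence continuous. If $y\succsim x$ and $p\cdot y\le m$, then $y=x$. Thus $E(p)=m$, and $E(q)\ge m\min_i(q_i/p_i)>0$. If $w>E(q)$, some $y\succsim x$ is affordable at $(q,w)$, so
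\begin{equation}\label{above}
w>E(q)\ \Rightarrow\ f(q,w)\succsim x.
\end{equation}
Put $d(q)=f(q,E(q))$. By (\ref{above}), $E(r)\le r\cdot f(q,w)$ for $w>E(q)$ and $r\in P$. Letting $w\downarrow E(q)$ gives $E(r)\le r\cdot d(q)$, and Walras' law gives $E(q)=q\cdot d(q)$. Using these relations in both orders,
\[(r-q)\cdot d(r)\le E(r)-E(q)\le(r-q)\cdot d(q).\]
Since $d$ is continuous, $\nabla E=d$. This proves (iv).

Next, let $y=f(q,w)$. By Step 2 and (\ref{order}), $u_f(y)\ge u_f(x)$ is equivalent to $w\ge E(q)$. If $y\succsim x$, then $w=q\cdot y\ge E(q)$. If $w\ge E(q)$, then $f(q,w+\delta)\succsim x$ for all $\delta>0$ by (\ref{above}), and upper semi-continuity on $R(f)$ gives $y\succsim x$. $\blacksquare$

\gap
Steps 1 and 2 prove statements 1 and 2 of Proposition 1, and Step 3 proves statement 3. $\blacksquare$

\subsection{Proof of Corollary 1}
For admissible $f$, Step 3 gives (i)$\Rightarrow$(iv), Step 2 gives (iv)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. The same two steps give statements 1--3.

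For locally Lipschitz $f$, Step 1 gives (iii)$\Rightarrow$(iv). Conversely, assume (iv), let $f$ be differentiable at $(p,m)$, and let $E$ be the solution with $E(p)=m$. By (\ref{pde}), $\nabla E$ is differentiable at $p$ with derivative $S_f(p,m)$. This matrix is symmetric by Fact 3, and negative semi-definite by concavity. $\blacksquare$

\subsection{Proof of Theorem 1}
The limit $f$ is continuous and satisfies Walras' law; in particular, it is admissible. Fix $(p,m)\in U$. By Corollary 1 and Lemma 1(c), $E^k=\mu_{f^k}(\cdot;p,m)$ is concave and satisfies $\nabla E^k(q)=f^k(q,E^k(q))$. By Lemma 1(b), $E^k$ converges locally uniformly to $E=\mu_f(\cdot;p,m)$. Hence $E$ is concave, and it solves (\ref{pde}) by Fact 3. Thus $f$ satisfies (iv), and Corollary 1 applies. $\blacksquare$

\subsection{Proof of Theorem 2}
By Theorem 1 and Corollary 1, Step 2 applies to $f$ and to every $f^k$. In particular, $u_f=\hat u_f$ and $u_{f^k}=\hat u_{f^k}$ on $P$. By Fact 4, it suffices to show that $\hat u_{f^k}(x^k)\to\hat u_f(x)$ whenever $x^k\to x$ in $P$. Recall from Lemma 1(b) that $V_{f^k}\to V_f$.

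First, take $(q,w)\in U$ with $q\cdot x<w$. For large $k$ we have $q\cdot x^k<w$, and so $\hat u_{f^k}(x^k)\le V_{f^k}(q,w)$. Taking the limit, and then the infimum over $(q,w)$, gives
\[\limsup_k\hat u_{f^k}(x^k)\le\hat u_f(x).\]

Second, take $y\in P$ with $y\ll x$, and $p\in G^f(y)$. Since $f^k(p,p\cdot y)\to y$, we have $f^k(p,p\cdot y)\le x^k$ for large $k$. Monotonicity and (\ref{agree}) give $\hat u_{f^k}(x^k)\ge V_{f^k}(p,p\cdot y)$, and hence
\[\liminf_k\hat u_{f^k}(x^k)\ge V_f(p,p\cdot y).\]
Let $y\to x$ along a sequence. Because $G^f$ is compact-valued and upper hemi-continuous, the corresponding prices $p$ have a subsequence that converges to some $p^*\in G^f(x)$. Along it, the right-hand side tends to $V_f(p^*,p^*\cdot x)=\hat u_f(x)$. $\blacksquare$

\subsection{Proof of Theorem 3}
The common Lipschitz bounds pass to $f$, and they turn pointwise convergence into $f^k\to f$. Thus $f\in\mathcal{F}_L$ by Theorem 1.

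Suppose that all $f^k$ belong to $\mathcal{F}_{L,M}$. Let $x\in\,]\nu^{-1},\nu[^n$, and consider the compact set $Q_\nu=\{p\in P\mid\sum_ip_i=1,\ \min_ip_i\ge M_\nu\}$. Any sequence $p^k\in G^{f^k}(x)\subset Q_\nu$ has a cluster point $p$, and $f(p,p\cdot x)=x$. Hence $R(f)\supset P$. Next, take any $p\in G^f(x)$. Then $x^k=f^k(p,p\cdot x)\to x$, and $p\in G^{f^k}(x^k)$ for large $k$ by Walras' law, so $p\in Q_\nu$. Thus $G^f$ maps $]\nu^{-1},\nu[^n$ into $Q_\nu$. Its graph is closed by the continuity of $f$, so it is compact-valued and upper hemi-continuous.

To check convexity, let $r$ be a convex combination of $p,q\in G^f(x)$, and let $y=f(r,r\cdot x)$. Since $r\cdot y=r\cdot x$, either $p\cdot y\le p\cdot x$ or $q\cdot y\le q\cdot x$. In both cases $u_f(x)\ge u_f(y)$. As $x$ is affordable at $(r,r\cdot x)$, this forces $y=x$, that is, $r\in G^f(x)$.

Therefore $f\in\mathcal{F}_{L,M}$, and Theorem 2 gives the convergence of $u_{f^k}$. $\blacksquare$

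\section*{References}
\begin{description}
\item{[1]} Dieudonn\'e, J.: Foundations of Modern Analysis. Academic Press, New York (1969)

\item{[2]} Diewert, W. E.: Applications of duality theory. In: Intriligator, M. D., Kendrick, D. A. (Eds.) Frontiers of Quantitative Economics, Vol.~II. North-Holland, Amsterdam (1974)

\item{[3]} Hartman, P.: Frobenius theorem under Carath\'eodory type conditions. J. Differ. Equ. 7, 307--333 (1970)

\item{[4]} Hartman, P.: Ordinary Differential Equations, 2nd ed. Birkh\"auser, Boston (1982)

\item{[5]} Hill, C. D., Taylor, M.: The complex Frobenius theorem for rough involutive structures. Trans. Amer. Math. Soc. 359, 293--322 (2007). arXiv:0710.2316

\item{[6]} Hosoya, Y.: Non-smooth integrability theory. Working paper, Kanto-Gakuin University, November 24 (2016)

\item{[7]} Hosoya, Y.: The relationship between revealed preference and the Slutsky matrix. J. Math. Econ. 70, 127--146 (2017)

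\item{[8]} Hosoya, Y.: First-order partial differential equations and consumer theory. Discrete Contin. Dyn. Syst. Ser. S 11, 1143--1167 (2018)

\item{[9]} Hosoya, Y.: Recoverability revisited. J. Math. Econ. 90, 31--41 (2020)

\item{[10]} Hosoya, Y.: Consumer optimization and a first-order PDE with a non-smooth system. Oper. Res. Forum 2:66 (2021)

\item{[11]} Hosoya, Y.: Non-smooth integrability theory. Econ. Theory 78, 475--520 (2024). arXiv:2203.04770

\item{[12]} Hurwicz, L., Uzawa, H.: On the integrability of demand functions. In: Chipman, J. S., Hurwicz, L., Richter, M. K., Sonnenschein, H. F. (Eds.) Preferences, Utility and Demand, pp.~114--148. Harcourt Brace Jovanovich, New York (1971)

\item{[13]} Jackson, M. O.: Integration of demand and continuous utility functions. J. Econ. Theory 38, 298--312 (1986)

\item{[14]} Mas-Colell, A., Whinston, M. D., Green, J.: Microeconomic Theory. Oxford University Press, Oxford (1995)

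\item{[15]} McKenzie, L. W.: Demand theory without a utility index. Rev. Econ. Stud. 24, 185--189 (1957)

\item{[16]} Rampazzo, F., Sussmann, H. J.: Commutators of flow maps of nonsmooth vector fields. J. Differ. Equ. 232, 134--175 (2007)

\item{[17]} Vartia, Y. O.: Efficient methods of measuring welfare change and compensated income in terms of ordinary demand functions. Econometrica 51, 79--98 (1983)
\end{description}

\end{document}
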